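\documentclass[leqno,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
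\newcommand{\ot}{\otimes}
\newcommand{\bi}{\bar\iota}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}

\begin{document}

\begin{center}
{\LARGE\bf Hyperoctahedral Quantum Groups with Central\\[3pt] Determinant, Reflection Groups and Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By work of Raum and Weber, the quantum groups between $S_n$ and $H_n^+$ whose squared coordinates $u_{ij}^2$ are all central correspond to reflection groups. We assume only that the squares commute with each other and that the single element $\det(u_{ij}^2)$ is central. For $n\geq 6$ we show that, up to monoidal equivalence, exactly one further series of quantum groups appears, and that the diagonal subgroup remains a complete invariant unless it is $\ZZ_2^{*n}$. The same proof classifies, up to monoidal equivalence and with no further hypothesis, all quantum groups between $A_n$ and $\ZZ_2\wr_*A_n$. Examples show that the condition on the determinant cannot be dropped and that monoidal equivalence cannot be replaced by equality.
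\end{abstract}

\section*{Introduction}

The easy quantum groups of Banica and Speicher \cite{BS} are the compact matrix quantum groups $S_n\subset G\subset O_n^+$ whose intertwiner spaces are spanned by partitions. Most of them are contained in the free hyperoctahedral quantum group $H_n^+$ of \cite{Bi,BBC}. In \cite{RW12}, Raum and Weber studied those in which the squares $u_{ij}^2$ of the coordinates are central. They called them simplifiable, and later group-theoretical. Their main theorem is a lattice isomorphism between the corresponding categories of partitions and a class of invariant subgroups of $\ZZ_2^{*\infty}$. On the level of quantum groups, it is given by passing to the diagonal subgroup, which is a quotient of $\ZZ_2^{*n}$.

This correspondence has since been extended in two ways. The hypothesis of easiness was removed in \cite{RW15}: every $S_n\subset G\subset H_n^+$ with central squares is a semi-direct product $\wh\Gamma\rtimes S_n$. The intertwiners of these quantum groups were described by Maassen \cite{Ma}. Keeping easiness instead, the remaining hyperoctahedral categories were shown in \cite{RW16} to form a single series. The classification of all quantum groups between $S_n$ and $H_n^+$ is an open problem, see \cite{Ma}.

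We assume neither easiness nor centrality of the squares. Let $\Sigma$ be $S_n$ or $A_n$. The free wreath product $\ZZ_2\wr_*\Sigma$ is the quantum subgroup of $H_n^+$ in which the $u_{ij}^2$ satisfy the relations of $C(\Sigma)$. For $\Sigma=S_n$ this just says that they commute with each other. We call
\[
 s=\det(u_{ij}^2)
\]
the \emph{determinant}. For $2\leq r\leq\infty$, let $G_r$ be the quantum subgroup of $\ZZ_2\wr_*\Sigma$ in which $s$ is central and all products of at most $r$ coordinates are partial isometries. (For $\Sigma=S_n$, the second condition alone describes the series of \cite{RW16}.) We will see that
\[
 \wh{\ZZ_2^{*n}}\rtimes\Sigma\;\subsetneq\; G_\infty\;\subsetneq\;\dotsb\;\subsetneq\; G_4\;\subsetneq\; G_3\;\subsetneq\; G_2 .
\]

\begin{thmstar}[See Theorem \ref{thm:main}]\label{thm:A}
Let $n\geq6$ and let $\Sigma\subset G\subset\ZZ_2\wr_*\Sigma$ be a quantum group with central determinant. Then exactly one of the following holds.
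\begin{enumerate}
\item $G=\wh\Gamma\rtimes\Sigma$ for a $\Sigma$-invariant quotient $\Gamma$ of $\ZZ_2^{*n}$.
\item $G=G_\infty$.
\item For a unique finite $r\geq2$, there is a unitary monoidal equivalence $\Rep(G_r)\to\Rep(G)$ preserving the fundamental representation.
\end{enumerate}
In cases (ii) and (iii), the diagonal subgroup of $G$ is $\ZZ_2^{*n}$.
\end{thmstar}

For $\Sigma=A_n$ we have $s=1$, so the theorem covers every quantum group between $A_n$ and $\ZZ_2\wr_*A_n$. Its last assertion says that a single relation in the diagonal subgroup forces all squares to be central. The correspondence of Raum and Weber therefore takes the following stronger form.

\begin{thmstar}[See Corollary \ref{cor:lattice}]\label{thm:B}
Let $n\geq6$. Passing to the diagonal subgroup is an order isomorphism from the quantum groups $\Sigma\subset G\subset\ZZ_2\wr_*\Sigma$ which have central determinant and do not contain $\wh{\ZZ_2^{*n}}$, onto the proper $\Sigma$-invariant quotients of $\ZZ_2^{*n}$.
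\end{thmstar}

One would like to remove the condition on the determinant, and to have equality in Theorem \ref{thm:A}(iii). Both stronger statements are false.

\begin{thmstar}[See Propositions \ref{prop:det} and \ref{prop:twist}]\label{thm:C}
Let $n\geq 6$.
\begin{enumerate}
\item Every $S_n$-invariant quotient of $\ZZ_2^{*n}$ by words of even length is the diagonal subgroup of a quantum group $S_n\subset G\subset\ZZ_2\wr_*S_n$ whose determinant is not central.
\item There is a quantum group $\Sigma\subset G\subset G_{10}$ which satisfies Theorem \ref{thm:A}(iii) with $r=11$ and is different from $G_{11}$.
\end{enumerate}
\end{thmstar}

Part (i) applies to all the reflection groups in the correspondence of \cite{RW12}. We do not list the twists which occur in Theorem \ref{thm:A}(iii), and we do not treat the case $n\leq5$ or the case of non-commuting squares.

Let us describe the method. A quantum subgroup of $H_n^+$ gives rise to a quantum colouring of the edges of the $n$-regular tree, and $G_r$ is the quantum group for which this colouring is classical on balls of diameter $r$. We show that $\Rep(G_r)$ is Morita equivalent to an amalgamated free product of two fusion categories. The main step is Theorem \ref{thm:trichotomy}, where we study a shortest relation in a quotient of this amalgam. It forces two copies of $\Rep(A_{n-1})$, attached to vertices at distance $r-1$, to coincide or to commute. The first case leads to the semi-direct products. In the second case we pass from $r$ to $r+1$. This induction has to be done with tensor categories rather than with generators and relations, because of Theorem \ref{thm:C}(ii).

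Our model is the theorem of Burger and Mozes \cite[Section 3.3]{BM} that a closed, vertex-transitive, locally alternating group acting on a tree of degree at least six is either discrete or the universal group $U(A_n)$; see also Radu \cite{Ra}. The link between compact quantum groups and bimodules over Cayley graphs is developed by Rollier and Vaes \cite{RV}. The strategy of looking at the first relation in a quotient of a free product of fusion categories is used by Izumi, Morrison and Penneys \cite{IMP} and by Liu \cite{Li}.

\section{Preliminaries and notations}

Throughout, $n\geq6$, $[n]=\{1,\dotsc,n\}$ and $\Sigma\in\{A_n,S_n\}$. We write $W=\ZZ_2^{*n}$ and denote its generators by $a_1,\dotsc,a_n$.

\subsection{Hyperoctahedral quantum groups and diagonal subgroups}

A quantum group $G$ is always a compact matrix quantum group, with fundamental representation $u$, Hopf $*$-algebra $\Pol(G)$ and universal C$^*$-algebra $C(G)$. Inclusions respect $u$. We use Tannaka-Krein duality \cite{Wo} freely.

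The algebra $C(H_n^+)$ is generated by the self-adjoint entries of an orthogonal matrix $u$ in which distinct entries of a row, or of a column, have product zero. Put
\[
 p_{ij}=u_{ij}^2,\qquad b_j=\sum_iu_{ij},\qquad\text{so that}\qquad u_{ij}=p_{ij}b_j .
\]
Then $p$ is a magic unitary, and $b_j$ is a self-adjoint unitary commuting with the $j$-th column of $p$. Conversely, any such $p$ and $b_j$ define a representation of $C(H_n^+)$. In $C(\ZZ_2\wr_*\Sigma)$ the determinant $s=\det(p)$ is a group-like self-adjoint unitary.

For $G\subset H_n^+$, the quotient of $\Pol(G)$ by the off-diagonal entries of $u$ is the group algebra of a quotient $\diag(G)$ of $W$, the \emph{diagonal subgroup}. If $\Gamma$ is a quotient of $W$ by a $\Sigma$-invariant normal subgroup, then $\wh\Gamma\rtimes\Sigma$ is the quantum group with algebra $C(\Sigma)\ot\CC\Gamma$ and $u_{ij}=p_{ij}\ot a_j$. Its diagonal subgroup is $\Gamma$. The next lemma is \cite[Theorem A]{RW15}. We recall the argument, which also covers $A_n$.

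\begin{lemma}\label{lem:central}
If $\Sigma\subset G\subset\ZZ_2\wr_*\Sigma$ and all $p_{ij}$ are central, then $G=\wh\Gamma\rtimes\Sigma$ with $\Gamma=\diag(G)$.
\end{lemma}
\begin{proof}
The minimal projections of $C(\Sigma)$ split $\Pol(G)$ into a direct sum, and the summand at the identity is $\CC\Gamma$. Since $\Sigma\subset G$, permuting the rows or the columns of $u$ by an element of $\Sigma$ is an automorphism of $\Pol(G)$. Hence $\Gamma$ is $\Sigma$-invariant. The row permutations fix every $b_j$ and permute the summands transitively, so $\Pol(G)=C(\Sigma)\ot\CC\Gamma$.
\end{proof}

\subsection{Tensor categories and bimodules}

By a tensor category we mean a rigid C$^*$-tensor category with direct sums and subobjects. Its unit is simple unless we say otherwise. Functors between tensor categories are unitary and monoidal, and subcategories are full. We write tensor products by juxtaposition, $\bar X$ for the conjugate of $X$, $d(X)$ for its dimension, and $\langle X,X'\rangle=\dim\Hom(X,X')$. If $K'\subset K$ are quantum groups, a functor on $\Rep(K')$ \emph{extends} a functor $\Phi$ on $\Rep(K)$ if its composition with the restriction $\Rep(K)\to\Rep(K')$ is isomorphic to $\Phi$.

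We use the Morita theory of Q-systems, see \cite{Mu,NY}. A Q-system in $\Rep(G)$ is a finite-dimensional C$^*$-algebra with an action of $G$ and a suitable invariant state. A Q-system $C$ is \emph{connected} if $\langle1,C\rangle=1$. Bimodules over connected Q-systems satisfy Frobenius reciprocity and have a multiplicative dimension. A functor induces functors on bimodules, and it is full if the induced functor on $C$-bimodules is full. A tensor category is recovered from its $C$-bimodules as the category of bimodules over $\bar\kappa\kappa$, where $\kappa$ is $C$ viewed as a $1$-$C$-bimodule.

Let $\cA_1,\cA_2$ be tensor subcategories of $\cT$ and $\cD=\cA_1\cap\cA_2$. We call $\cT$ the \emph{amalgam} of $\cA_1$ and $\cA_2$ over $\cD$ if they generate $\cT$, and no non-empty alternating product of irreducible objects of $\cA_1\setminus\cD$ and $\cA_2\setminus\cD$ contains the unit. For trivial $\cD$, the following lemma is \cite[Theorem 2.19]{GJR}.

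\begin{lemma}\label{lem:amalgam}
Let $\cT$ be the amalgam of $\cA_1$ and $\cA_2$ over $\cD$. Any two functors $\cA_i\to\cC$ which coincide on $\cD$ extend to a functor $\cT\to\cC$, uniquely up to isomorphism. The unit of $\cC$ need not be simple.
\end{lemma}
\begin{proof}
Consider planar string diagrams whose boxes are morphisms of $\cA_1$ or $\cA_2$. They can be evaluated both in $\cT$ and in $\cC$. Such diagrams decompose any product of objects of $\cA_1$ and $\cA_2$ into alternating products and objects of $\cD$. By the assumption and Frobenius reciprocity, they therefore span all morphism spaces in $\cT$ between such products. This proves uniqueness.

For existence, we have to show that a linear combination $f$ of diagrams which vanishes in $\cT$ vanishes in $\cC$. Taking the trace of $f^*f$, it suffices to see that closed diagrams have the same value in both categories. We may assume that all strings have irreducible labels. Call a string thick if its label is not in $\cD$. Choose an innermost connected component of the graph formed by the thick strings and the adjacent boxes. A thin neighbourhood of this component, with its holes filled in, is a disc. Its content belongs to a single $\cA_i$, and its boundary meets only strings from $\cD$. Since $\cD$ is full in $\cA_i$, we can replace the disc by a box from $\cD$ without changing either value. By induction we arrive at a diagram in $\cD$, for which the claim is clear.
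\end{proof}

\subsection{Representation categories of finite groups}

The tensor subcategories of $\Rep(P)$, for a finite group $P$, correspond to the quotients of $P$. If $P$ is a product of non-abelian simple groups, they thus correspond to sets of factors, and $P$ has no non-trivial one-dimensional representation. We need two known results.

\begin{theorem}[See \cite{GK}]\label{thm:GK}
Let $F$ be a finite simple group. A monoidal autoequivalence of $\Rep(F)$ which fixes all isomorphism classes is monoidally isomorphic to the identity.
\end{theorem}

In the language of \cite{GK}, the group $\mathrm H^2_\ell(F)$ of classes of invariant twists is trivial.

\begin{theorem}[See \cite{Mo,Da} and \cite{HI}]\label{thm:HI}
Let $P$ be a finite group and let $D$ be the image of the algebra $C(P)\in\Rep(P)$ under a fibre functor, with the action of $P$ by translations on the other side. The centre of $D$ is equivariantly isomorphic to $C(P/S)$ for a subgroup $S$ carrying a non-degenerate $2$-cocycle. Every such group $S$ is solvable.
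\end{theorem}

Two subcategories \emph{commute} if $XX'\cong X'X$ for all objects $X$ of the first and $X'$ of the second.

\begin{lemma}\label{lem:product}
Let $F_1,\dotsc,F_k$ be non-abelian finite simple groups. Let $\Rep(F_i)\to\cC$ be fully faithful functors whose images $\cR_i$ are pairwise different and commute. Then they extend to a fully faithful functor $\Rep(F_1\times\dotsb\times F_k)\to\cC$. Any two extensions are related by a unique monoidal isomorphism which is the identity on each $\Rep(F_i)$.
\end{lemma}
\begin{proof}
By induction, $\cR_2,\dotsc,\cR_k$ generate a copy $\cS$ of $\Rep(F_2\times\dotsb\times F_k)$. Its minimal non-trivial tensor subcategories are $\cR_2,\dotsc,\cR_k$, so $\cR_1\cap\cS$ is trivial. By Frobenius reciprocity, the products $\sigma U$ of irreducibles $\sigma\in\cR_1$ and $U\in\cS$ are irreducible and pairwise non-isomorphic. An extension amounts to a natural family of unitaries $c_{\sigma,U}:\sigma U\to U\sigma$ which is multiplicative in each variable. We show that there is exactly one.

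Fix an irreducible $U$ and choose isomorphisms $c_{\sigma,U}$ that are natural in $\sigma$. Then
\[
 (c_{\sigma,U}\ot1_\tau)(1_\sigma\ot c_{\tau,U})=(1_U\ot J_{\sigma,\tau})\,c_{\sigma\tau,U}
\]
defines a monoidal structure $J$ on the identity functor of $\cR_1$. By Theorem \ref{thm:GK}, we can rescale $c$ so that $J=1$. Extend $c$ to all $U\in\cS$ by naturality.

For any fixed $U\in\cS$, another family of isomorphisms which is natural and multiplicative in $\sigma$ has the form $(t_\sigma\ot1)c_{\sigma,U}$ on irreducibles $\sigma$. Here $t_\sigma\in\Aut(U)$, and $t_\upsilon=t_\sigma t_\tau$ whenever $\upsilon\subset\sigma\tau$. So $t_\upsilon=t_1=1$ for all $\upsilon\subset\sigma\bar\sigma$. These $\upsilon$ generate $\cR_1$, hence $t=1$. This proves uniqueness. Applied to a product $UU'$ and to $(c^*)^{-1}$, it shows that $c$ is multiplicative in $U$ and unitary.
\end{proof}

\section{A series of quantum groups associated with a tree}

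\subsection{The quantum groups $G_r$}

Let $T$ be the Cayley tree of $W$. We denote the neutral element, as a vertex, by $o$, and we put $o'=a_1$. A \emph{colouring} is a map $\phi$ from the edges of $T$ to $[n]$ such that the maps $j\mapsto\phi(\{z,za_j\})$, $z\in W$, belong to $\Sigma$ and all have the same sign $\epsilon(\phi)$. The standard colouring is $\phi_0(\{z,za_j\})=j$. Let $\cU$ be the group of automorphisms $g$ of $T$ for which $\phi_0\circ g$ is a colouring, and call $\epsilon(\phi_0\circ g)$ the sign of $g$. For $\Sigma=A_n$, this is the group $U(A_n)$ of \cite{BM}. The group $\cU$ acts on colourings by composition, and it is transitive on the paths of any given length.

Write $z\mapsto b_z$ for the unitary representation of $W$ with $a_j\mapsto b_j$. For an edge $e=\{z,za_j\}$ put
\[
 p_i(e)=b_zp_{ij}b_z^* .
\]
This does not depend on the choice of the endpoint $z$. One should think of it as the event that $e$ has colour $i$. If $e_1,\dotsc,e_l$ is the walk from $o$ with standard colours $j_1,\dotsc,j_l$, and $z$ is its endpoint, then
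\begin{equation}\label{eq:walk}
 u_{i_1j_1}\dotsm u_{i_lj_l}=p_{i_1}(e_1)\dotsm p_{i_l}(e_l)\,b_z .
\end{equation}

\begin{definition}
For $2\leq r\leq\infty$, let $C(G_r)$ be the quotient of $C(\ZZ_2\wr_*\Sigma)$ by the relations that $s$ is central and that all products of at most $r$ entries of $u$ are partial isometries.
\end{definition}

\begin{lemma}\label{lem:Gr}
\begin{enumerate}
\item The partial isometry relations are equivalent to $[p_i(e),p_k(f)]=0$ for all $i,k$ and all edges $e,f$ on a common path of length at most $r$. In particular, $G_2$ is defined by the centrality of $s$ alone.
\item Each $G_r$ is a quantum group, and $\wh W\rtimes\Sigma\subsetneq G_\infty\subset G_{r+1}\subsetneq G_r$ for finite $r$.
\item For a colouring $\phi$, all finite products of the projections $p_{\phi(e)}(e)$ are non-zero in $C(G_\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) One direction follows from \eqref{eq:walk}. For the other we use induction on the length $l$ of a path $e_1,\dotsc,e_l$, which we may assume to start at $o$. Let $E=p_{i_2}(e_2)\dotsm p_{i_{l-1}}(e_{l-1})$. By induction, $p_{i_1}(e_1)E$ and $Ep_{i_l}(e_l)$ are projections. Their product is a partial isometry, so they commute. Now sum over $i_2,\dotsc,i_{l-1}$.

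(ii) and (iii) For multi-indices of length at most $r$ we have $\Delta(u_{\mathbf{ij}})=\sum_{\mathbf k}u_{\mathbf{ik}}\ot u_{\mathbf{kj}}$. By (i) and \eqref{eq:walk}, the $u_{\mathbf{kj}}$ with fixed $\mathbf j$ have orthogonal ranges and orthogonal sources in $C(G_r)$. So the sum is a partial isometry, and $\Delta$ descends to $C(G_r)$. The inclusions are clear.

Suppose that $q_i(e)$ are projections on a Hilbert space $H$ such that, for each $z$, the matrix $(q_i(\{z,za_j\}))_{ij}$ satisfies the relations of $C(\Sigma)$, with a scalar determinant independent of $z$. On $\ell^2(W)\ot H$, let $b_j$ be the right translation by $a_j$, and let $p_{ij}$ act on $\delta_z\ot H$ as $q_i(\{z,za_j\})$. This is a representation of $C(G_2)$ in which $p_i(e)$ acts on $\delta_z\ot H$ as $q_i(ze)$. The case $H=\CC$ gives (iii), and it shows that the $p_{ij}$ are not central in $C(G_\infty)$.

To separate $G_r$ from $G_{r+1}$ we adapt the disjoint automorphism trick of Schmidt \cite{Sc}. Take vertices $x,y$ at distance $r-1$ and non-commuting projections $E_x,E_y$. Choose a $3$-cycle fixing the standard colour of the edge leading from $x$ towards $y$. On the range of $E_x$, apply it to the standard colours of all edges lying behind $x$ as seen from $y$. Do the same with $x$ and $y$ exchanged, and keep the standard colours otherwise. We obtain a representation of $C(G_r)$ which does not factor through $C(G_{r+1})$.
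\end{proof}

\subsection{Bimodules of colourings}\label{sec:bimodules}

Fix a finite $r\geq2$. For a subtree $Z$ of diameter between $1$ and $r$, let $\Omega_Z$ be the set of restrictions of colourings to $Z$. By convention, restrictions of colourings and of elements of $\cU$ remember their sign. For $y,z\in Z$ and $\phi,\psi\in\Omega_Z$, choose a walk $e_1,\dotsc,e_l$ in $Z$ from $y$ to $z$ which uses all edges of $Z$, and define in $\Pol(G_r)$
\[
 u^{y,z}_{\phi\psi}
 =\frac{1+\epsilon(\phi)\epsilon(\psi)s}{2}\;u_{\phi(e_1)\psi(e_1)}\dotsm u_{\phi(e_l)\psi(e_l)}
 =\frac{1+\epsilon(\phi)\epsilon(\psi)s}{2}\prod_{e\in Z}p_{\phi(e)}(\tilde\psi e)\;b_{\tilde\psi z}.
\]
Here $\tilde\psi:Z\to T$ is the embedding with $\tilde\psi y=o$ and $\phi_0\circ\tilde\psi=\psi$. The second expression comes from \eqref{eq:walk}, and it shows that the walk does not matter. It also shows that the product would vanish if the first indices and the sign did not come from an element of $\Omega_Z$, because the determinant $b_xsb_x^*$ at every vertex $x$ equals $s$. Hence
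\[
 \Delta(u^{y,z}_{\phi\psi})=\sum_\chi u^{y,z}_{\phi\chi}\ot u^{y,z}_{\chi\psi},\quad
 u^{x,y}_{\phi\psi}u^{y,z}_{\chi\psi}=\delta_{\phi\chi}u^{x,z}_{\phi\psi},\quad
 (u^{y,z}_{\phi\psi})^*=u^{z,y}_{\phi\psi},\quad \sum_\phi u^{y,y}_{\phi\psi}=1 .
\]
The antipode gives the corresponding relations in the second index. So $u^{y,z}$ is a unitary representation of $G_r$. If $o\in Z$, the magic unitary $u^{o,o}$ makes $C(\Omega_Z)$ a Q-system in $\Rep(G_r)$. It is connected, since by Lemma \ref{lem:Gr}(iii) no entry of $u^{o,o}$ vanishes.

Let $B_1\subset B_2\subset\dotsb$ be the balls of diameter $1,2,\dotsc$, where $B_k$ is centred at $o$ for even $k$ and at the midpoint of $\{o,o'\}$ for odd $k$. Put $\Omega_k=\Omega_{B_k}$ and $C_k=C(\Omega_k)$. Let $P_k$ be the finite group of restrictions to $B_k$ of the elements of $\cU$ that preserve $B_k$. For $k\leq r$ and $g\in P_k$, define an invertible $C_k$-bimodule, again denoted by $g$, as follows. It is the space $\ell^2(\Omega_k)$ with the representation $u^{o,go}$, and $f\in C_k$ acts on $\delta_\phi$ by $f(\phi)$ from the left and by $f(\phi\circ g)$ from the right. Since $u^{y,z}_{\phi\circ g,\psi\circ g}=u^{gy,gz}_{\phi\psi}$, this defines a functor from $\Vect(P_k)$ to $C_k$-bimodules. It is fully faithful. Indeed, if $g\cong1$, then $g$ acts trivially on $\Omega_k$, and restriction to $\wh W$ shows that $go=o$.

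The following notation is used until the end of Section \ref{sec:words}:
\[
 Y=B_{r-1},\qquad B=B_r,\qquad Q=P_{r-1},\qquad P=P_r .
\]
Let $Q_0\subset Q$ and $P_0\subset P$ be the subgroups fixing $o$ and $o'$. Divide the leaves of $Y$ into the set $J$ of those which are leaves of $B$, and the set $I$ of the others. For instance, $I=\{o\}$ and $J=\{o'\}$ if $r=2$. The following facts are immediate for either parity of $r$.
\begin{itemize}
\item The sets $qI$, $q\in Q/Q_0$, partition the leaves of $Y$. We call them \emph{blocks}. Two leaves are in different blocks if and only if their distance is $r-1$, and $Q$ is transitive on such pairs.
\item The sets $gJ$, $g\in P/P_0$, partition the leaves of $B$. The neighbour of a leaf of $B$ outside $J$ lies in $I$.
\item Restriction $g\mapsto\dot g$ maps $P_0$ onto $Q_0$. Its kernel is $N=\prod_{x\in I}F_x$, where $F_x\cong A_{n-1}$ permutes the neighbours of $x$ outside $Y$. The fixed subtree of $N$ in $B$ is $Y$, so the normaliser of $N$ in $P$ is $P_0$.
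\end{itemize}

Let $\iota$ be $C_r$ viewed as a $C_{r-1}$-$C_r$-bimodule. The map $\Omega_r\to\Omega_{r-1}$ is a $G_r$-equivariant principal $N$-bundle. Taking associated vector bundles embeds $\Rep(N)$ into the $C_{r-1}$-bimodules, and this embedding is full because $C_r$ is connected. With $\sigma$ running through the irreducible representations of $N$, we have
\begin{equation}\label{eq:rules}
 \bi\iota\cong\bigoplus_{h\in N}h,\qquad
 \iota\bi\cong\bigoplus_\sigma d(\sigma)\,\sigma,\qquad
 \sigma\iota\cong d(\sigma)\,\iota,\qquad
 \iota g\cong\dot g\iota\quad(g\in P_0).
\end{equation}
Conjugation by $\dot g$ acts on $\Rep(N)$ as conjugation by $g$ does. The summands of the bimodules $\iota g\bi$, $g\in P$, span a fusion category $\cA$. It contains $\Rep(N)$ and $\Vect(Q_0)$.

\begin{lemma}\label{lem:generate}
The category of $C_{r-1}$-bimodules in $\Rep(G_r)$ is generated by $\cA$ and $\Vect(Q)$.
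\end{lemma}
\begin{proof}
Let $\kappa$ be $C_{r-1}$ as a $1$-$C_{r-1}$-bimodule. One of the balls $Y,B$ is centred at $o$, and its group acts simply transitively on its colourings. So $\bar\kappa\kappa$ is contained in $\bigoplus_{q\in Q}q$ or in $\bigoplus_{g\in P}\iota g\bi$. The group of the other ball contains an element exchanging $o$ and $o'$, and $u$ is a subrepresentation of $u^{o,o'}$. So $u\subset\kappa X\bar\kappa$ for some $X$ in $\cA$ or $\Vect(Q)$. Finally, every irreducible bimodule is contained in some $\bar\kappa u^{\ot k}\kappa$.
\end{proof}

For any leaf $x$ of $Y$, the colourings of $Y$ together with all edges at $x$ form a principal $F_x$-bundle over $\Omega_{r-1}$, where again $F_x\cong A_{n-1}$. It gives a subcategory $\cR_x\simeq\Rep(F_x)$ of the $C_{r-1}$-bimodules. We have $q\cR_xq^{-1}=\cR_{qx}$ for $q\in Q$, and the $\cR_x$ with $x\in I$ are the factors of $\Rep(N)$. The category $\cR_x$ is generated by the algebra $M_x=C(\Omega_Z)$, where $Z$ consists of $Y$ and one more edge at $x$. The fibre of $M_x$ over $\phi\in\Omega_{r-1}$ is $C([n]\setminus\{i\})$, where $i$ is the colour under $\phi$ of the edge of $Y$ at $x$. Tensor products of objects of these categories are fibrewise tensor products of vector bundles, so it makes sense to flip two factors.

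\begin{lemma}\label{lem:flip}
A quantum group $G\subset G_r$ is contained in $G_{r+1}$ if and only if all flips $\sigma\tau\to\tau\sigma$, with $\sigma\in\cR_x$, $\tau\in\cR_y$ and $x,y$ in different blocks, are $G$-intertwiners.
\end{lemma}
\begin{proof}
It suffices to consider $M_x$ and $M_y$. The coefficients of $M_x$ are the elements $u^{o,o}_{\phi\psi}\,p_i(e)$, where $\phi,\psi\in\Omega_{r-1}$ and $e$ is an edge at $\tilde\psi x$ outside $\tilde\psi Y$. So the flip is an intertwiner if and only if $u^{o,o}_{\phi\psi}[p_i(e),p_k(f)]=0$ for all such edges $e$ at $\tilde\psi x$ and $f$ at $\tilde\psi y$. Summing over $\phi$ removes the first factor. Up to translation by $W$, every path of length $r+1$ has such a pair $e,f$ as its outer edges.
\end{proof}

\section{A word calculus for the quotients of $\Rep(G_r)$}\label{sec:words}

\begin{definition}
A functor $\Phi:\Rep(G_r)\to\cC$ is \emph{locally full} if $\Phi(C_r)$ is connected and $\Phi(g)\not\cong1$ for all $g\neq1$ in $P$ and in $Q$.
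\end{definition}

In Sections \ref{sec:relations} and \ref{sec:shortest} we fix a locally full functor $\Phi$ and omit it from the notation. Thus all bimodules, subcategories and isomorphisms are understood in $\cC$. By \eqref{eq:rules}, the bimodule $\iota$ stays irreducible and $\Phi$ is full on $\cA$.

\subsection{Words and relations}\label{sec:relations}

A \emph{turn} is a non-trivial irreducible object of $\Rep(N)$. It is \emph{pure} if it belongs to some $\cR_x$. A \emph{step} is a bimodule $\iota g\bi$ with $g\in P\setminus P_0$; it need not be irreducible. Turns and steps are called \emph{letters}. A \emph{word} of length $l\geq0$ is a product
\[
 w=q_0X_1q_1\dotsm X_lq_l
\]
with letters $X_i$ and $q_i\in Q$. It is \emph{reduced} if $q_1,\dotsc,q_{l-1}\notin Q_0$. A reduced word is \emph{left open} if $l=0$ or $q_0\notin Q_0$, and it is \emph{open} if $q_0,q_l\notin Q_0$. The conjugate of an open word is open.

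Let $q=\dot f\in Q_0$ with $f\in P_0$. By \eqref{eq:rules},
\begin{equation}\label{eq:reduction}
\begin{aligned}
 \sigma q\tau&\cong(\sigma\cdot q\tau q^{-1})\,q, &
 \sigma q\,\iota g\bi&\cong d(\sigma)\,\iota fg\bi,\\
 \iota g\bi\,q\,\iota g'\bi&\cong\textstyle\bigoplus_{h\in N}\iota\,gfhg'\,\bi,\qquad &
 \iota f\bi&\cong\textstyle\bigoplus_\sigma d(\sigma)\,\sigma q .
\end{aligned}
\end{equation}
So for letters $X,X'$ and $q\in Q_0$, the product $XqX'$ is a direct sum of terms $X''q'$ and of terms $q'$, with letters $X''$ and $q'\in Q_0$. We call the latter its \emph{invertible terms}. They occur only for two steps, or for two turns of the same dimension. In particular, every word is a direct sum of reduced words.

A \emph{relation} is a reduced word of positive length that contains $1$. Until Theorem \ref{thm:trichotomy} we assume that a relation exists, and we denote by $m$ the minimal length of a relation.

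\begin{lemma}\label{lem:cyclic}
We have $m\geq2$. After a cyclic rotation, a relation of length $m$ has the form $X_1q_1\dotsm X_mq_m$ with all $q_i\notin Q_0$.
\end{lemma}
\begin{proof}
A turn is irreducible and not invertible. If a step $\iota g\bi$ contained some $q\in Q$, then $\iota g\cong q\iota$. Multiplying each side by its conjugate gives $g^{-1}Ng=N$, which is false. So $m\geq2$.

Rotate a relation of length $m$ so that $q_0=1$. If $q_m\in Q_0$, rotate further and decompose $X_mq_mX_1$. This produces a shorter relation, or, if $m=2$, an element of $Q\setminus Q_0$ isomorphic to $1$. Both are impossible.
\end{proof}

\begin{lemma}\label{lem:cancel}
\begin{enumerate}
\item Let $w=qXw_1$ and $w'=q'X'w_1'$ be reduced words of total length less than $m$, with $\langle w,w'\rangle\neq0$. Then $h=q^{-1}q'\in Q_0$, and $\bar XhX'$ has an invertible term $h_1$ with $\langle w_1,h_1w_1'\rangle\neq0$.
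\item Let $w$ be a left open word of length $l$, where $2l<m$. Then $\langle w,Xqw\rangle=0$ for every letter $X$ and every $q\in Q_0$. Consequently, if $U\subset w$ is irreducible, then $\bi U$ is irreducible and $\langle\sigma U,\tau U\rangle=\langle\sigma,\tau\rangle$ for $\sigma,\tau\in\Rep(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The word $\bar w_1\bar XhX'w_1'$ contains $1$, so it is not reduced. When we decompose $\bar XhX'$, every non-invertible term gives a reduced word of positive length less than $m$.

(ii) We claim that $w\bar w$ is a direct sum of elements of $Q$ and of open words of positive length at most $2l-1$. For $l=0$ we have $w\bar w=1$. Otherwise write $w=q_0X_1w_1$, and insert the summands of $w_1\bar w_1$ between $q_0X_1$ and $\bar X_1q_0^{-1}$. An open word stays open, and its length grows by two. An element of $Q\setminus Q_0$, which occurs only if $l\geq2$, gives an open word of length two. An element of $Q_0$ gives elements of $Q$ and open words of length one. This proves the claim.

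Hence $Xqw\bar w$ is a direct sum of reduced words of positive length less than $m$, and does not contain $1$. The last sentence follows by decomposing $\iota\bi$ and $\bar\sigma\tau$.
\end{proof}

Call an irreducible bimodule $U$ \emph{short} if it is contained in an open word $w$ of length $l$ with $2l<m$. Then Lemma \ref{lem:cancel}(ii) applies to both $U$ and $\bar U$. It follows that
\[
 \cN(U)=\{\sigma\in\Rep(N)\mid\sigma U\cong U\sigma'\text{ for some }\sigma'\in\Rep(N)\}
\]
is closed under subobjects, as well as under sums and products. So it is the subcategory generated by some of the $\cR_x$, $x\in I$. We call $U$ \emph{normalising} if $\cN(U)$ is non-trivial. In this case $\bar U$ is normalising too. Moreover, $\sigma w\bar\sigma'\bar w$ is then a relation for every turn $\sigma\in\cN(U)$, so that $m\leq2l+2$.

\begin{lemma}\label{lem:short}
Let $U$ be short and let $\sigma\in\Rep(N)$ be irreducible. Write $\sigma=\sigma_1\sigma_2$, where $\sigma_2\in\cN(U)$ and $\sigma_1$ is a representation of the remaining factors of $N$. Then $\sigma_1U\iota$ is irreducible, and $\sigma U\iota$ is a multiple of it. If $U$ is not normalising, then $\bi U\iota$ and $\bi U\sigma$ are irreducible.
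\end{lemma}
\begin{proof}
If $\tau$ is irreducible, then $\langle\tau U,U\iota\bi\rangle$ vanishes for $\tau\notin\cN(U)$, and it equals $1$ for $\tau=1$. Hence $\langle\sigma_1U\iota,\sigma_1U\iota\rangle=\langle\bar\sigma_1\sigma_1U,U\iota\bi\rangle=1$. Moreover, $\sigma_2U\iota\cong U\sigma_2'\iota$ is a multiple of $U\iota$. If $U$ is not normalising, then $\langle\bi U\iota,\bi U\iota\rangle=\langle\iota\bi U,U\iota\bi\rangle=1$. The assertion on $\bi U\sigma$ is the first one, applied to $\bar U$.
\end{proof}

\subsection{The shortest relations}\label{sec:shortest}

Consider a relation of length $m$ as a cyclic word, as in Lemma \ref{lem:cyclic}, and choose a letter $X$ in it. To \emph{cut the relation at $X$} means to write it as $XwX'\bar w'$, with open words $w$ and $w'$ of lengths $l=\lfloor m/2\rfloor-1$ and $\lceil m/2\rceil-1$, and to choose irreducibles $U\subset w$ and $V\subset w'$ with
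\begin{equation}\label{eq:cut}
 V\subset XUX' .
\end{equation}
Both $U$ and $V$ are short. We first cut at a turn.

\begin{lemma}\label{lem:turn}
If $X$ is a turn, then $m=2l+2$, the letter $X'$ is a turn, $U\cong V$ and $X\in\cN(U)$.
\end{lemma}
\begin{proof}
Write $X=\sigma=\sigma_1\sigma_2$ as in Lemma \ref{lem:short}. If $X'$ is a step, write $X'=\iota g\bi$. If it is a turn, put $g=1$. In both cases $X'\subset\iota g\bi$, so $\langle V\iota,\sigma U\iota g\rangle\neq0$. Lemma \ref{lem:short} gives $V\iota\cong\sigma_1U\iota g$, and hence $d(V)=d(\sigma_1)d(U)$. The same argument for $\langle\bar\sigma V\iota,U\iota g\rangle\neq0$ gives $d(U)\geq d(V)$. So $\sigma_1$ is one-dimensional and therefore trivial. Thus $\sigma\in\cN(U)$, which forces $m=2l+2$.

We now have $V\subset U\iota g\bi$. For any letter $X''$, the word $wX''\bar w'$ is reduced of length $m-1$, so $V$ is not contained in $UX''$. Hence $X'$ is not a step, and only the trivial summand of $\iota\bi$ contributes. This means that $V\cong U$.
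\end{proof}

To cut at a step, we need the geometry of the tree.

\begin{lemma}\label{lem:pin}
Let $w$ be a left open word of length less than $m/2$. Assume that all its letters are steps, or that its first letter is a pure turn. Then there is a vertex $z\in J$ which is fixed by every $h\in Q$ with $\langle w,hw\rangle\neq0$.
\end{lemma}
\begin{proof}
We use induction on the length. In length zero, $h=1$ by local fullness. Otherwise write $w=qXw_1$ with $q\notin Q_0$. By Lemma \ref{lem:cancel}(i), $h'=q^{-1}hq$ lies in $Q_0$, and $\bar Xh'X$ has an invertible term $h_1$ with $\langle w_1,h_1w_1\rangle\neq0$. It suffices to find $x\in I$, independent of $h$, that is fixed by $h'$. Indeed, $z=qx$ then lies in $J$.

If $X\in\cR_x$ is a pure turn, then $h'Xh'^{-1}\cong X$ by \eqref{eq:reduction}, so $h'x=x$. If $X=\iota g\bi$ is a step, then by \eqref{eq:reduction} there is $f\in P_0$ with $\dot f=h'$ such that $g^{-1}fg$ lies in $P_0$ and restricts to $h_1$. By induction, $h_1$ fixes a vertex $z_1\in J$ which depends only on $w_1$. So $f$ fixes $gz_1$. This is a leaf of $B$ outside $J$, and we take its neighbour as $x$.
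\end{proof}

\begin{lemma}\label{lem:step}
Assume that $X$ and $X'$ are steps and that $w'$ satisfies the hypothesis of Lemma \ref{lem:pin}. Then $m=2l+2$, and $U$ or $V$ is normalising.
\end{lemma}
\begin{proof}
Write $X=\iota g\bi$ and $X'=\iota g'\bi$, and suppose that the conclusion fails. We claim that
\begin{equation}\label{eq:stab}
 f\,\bi V\cong\bi V\qquad\text{for all }f\in gNg^{-1}.
\end{equation}
Note that $fg\bi\cong g\bi$ for these $f$. If $m=2l+3$, choose an irreducible $U_1\subset wX'$ with $V\subset XU_1$. By Lemma \ref{lem:cancel}(ii), both $\bi V$ and $g\bi U_1$ are irreducible. So they are isomorphic, and \eqref{eq:stab} follows. If $m=2l+2$ and neither $U$ nor $V$ is normalising, then \eqref{eq:cut} and Lemma \ref{lem:short} give $\bi V\iota\cong g\bi U\iota g'$. Hence $f\bi V\iota\cong\bi V\iota$, and $f\bi V$ is isomorphic to one of the irreducible summands $\bi V\sigma$ of $\bi V\iota\bi$. Comparing dimensions gives $\sigma=1$. This proves the claim.

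By \eqref{eq:stab} we have $\langle w',\iota f\bi\,w'\rangle\neq0$. Lemma \ref{lem:cancel}(ii) shows that $f\in P_0$ and $\langle w',\dot fw'\rangle\neq0$. By Lemma \ref{lem:pin}, the whole group $gNg^{-1}$ fixes a vertex of $J$. But the leaves of $B$ fixed by $gNg^{-1}$ are those in $gJ$, and $gJ\cap J=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:trichotomy}
For a locally full functor $\Phi:\Rep(G_r)\to\cC$, one of the following holds.
\begin{itemize}
\item[\textup{(a)}] There is no relation, and $\Phi$ is full.
\item[\textup{(b)}] There are leaves $x\neq y$ of $Y$ with $\cR_x=\cR_y$.
\item[\textup{(c)}] The subcategories $\cR_x$, for $x$ a leaf of $Y$, are pairwise different and commute.
\end{itemize}
\end{theorem}
\begin{proof}
If there is no relation, then the only reduced word containing $1$ is $1$ itself. So $\Phi$ is surjective on $\Hom(1,w)$ for all words $w$, and it is full by Lemma \ref{lem:generate}. Assume from now on that there is a relation and that (b) fails.

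A shortest relation contains a turn or consists of steps. By Lemma \ref{lem:turn} or Lemma \ref{lem:step}, we have $m=2l+2$, and some open word $w=q_0X_1\dotsm X_lq_l$ contains a normalising irreducible $U$. Choose $x\in I$ with $\cR_x\subset\cN(U)$. If $l=0$, then $\cR_x\subset q_0\Rep(N)q_0^{-1}$, so $\cR_x=\cR_y$ for some $y\in q_0I$. This is (b), so $l\geq1$.

For \emph{every} turn $\sigma\in\cR_x$ we have $\sigma U\cong U\sigma'$, and $\sigma w\bar\sigma'\bar w$ is a relation of length $m$. Cut at $X_1$, it reads $X_1w_+\bar X_l\bar w_-$, where
\[
 w_+=q_1X_2\dotsm X_lq_l\,\bar\sigma'q_l^{-1},\qquad
 w_-=q_0^{-1}\bar\sigma\,q_0X_1\dotsm X_{l-1}q_{l-1}.
\]
Suppose that $X_1$ is a step. By Lemma \ref{lem:turn}, so is the opposite letter $\bar X_l$. Since $w_-$ begins with a pure turn, Lemma \ref{lem:step} shows that $\bar w_+$ or $w_-$ contains a normalising irreducible. Both words begin with a turn. Replacing $w$ by one of them, and choosing $U$ and $x$ anew, we may assume that $X_1$ is a turn.

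Lemma \ref{lem:turn} now gives $\langle w_+,w_-\rangle\neq0$. If $l\geq2$, Lemma \ref{lem:cancel}(i) implies that $X_2$ is a turn with $d(X_2)=d(\sigma)$. But $X_2$ does not depend on $\sigma$, and the non-trivial irreducible representations of $A_{n-1}$ do not all have the same dimension. Hence $l=1$ and $U=w=q_0\tau q_1$ for a turn $\tau$. The irreducibles $w_+$ and $w_-$ are then isomorphic, that is, $q_1\sigma'q_1^{-1}\cong q_0^{-1}\sigma q_0$. Inserting this into $\sigma U\cong U\sigma'$, we obtain:
\begin{itemize}
\item[$(*)$] If $\tau$ is a turn, $q_0\tau q_1$ is open and $\sigma\in\cN(q_0\tau q_1)$ is a pure turn, then $q_0^{-1}\sigma q_0$ commutes with $\tau$.
\end{itemize}
Choose $y\in I$ such that $\tau$ is non-trivial on $F_y$. For every turn $\sigma\in\cR_x$, $(*)$ shows that $\cN(q_0^{-1}\sigma q_0)$ contains $\tau$, and therefore all of $\cR_y$. Now apply $(*)$ to the word $q_0^{-1}\sigma q_0$ and the turns of $\cR_y$. It follows that $\cR_x$ commutes with $\cR_{q_0y}$. The group $Q$ is transitive on pairs of leaves in different blocks, and the subcategories belonging to one block commute anyway. So (c) holds.
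\end{proof}

\subsection{From $G_r$ to $G_{r+1}$}

Over $G_{r+1}$, the map $\Omega_{r+1}\to\Omega_{r-1}$ is an equivariant principal bundle for the kernel $N^+$ of the surjection $P_{r+1}\to Q$. This kernel is the product of the $F_x$ over all leaves $x$ of $Y$. So the $\cR_x$ are the factors of a full subcategory $\Rep(N^+)$ of the $C_{r-1}$-bimodules in $\Rep(G_{r+1})$. Together with $\Vect(Q)$, it generates a crossed product category
\[
 \cE=\Rep(N^+)\rtimes Q,\qquad\text{which contains}\qquad\cE_0=\Rep(N)\rtimes Q_0 .
\]
Restriction from $G_r$ to $G_{r+1}$ is locally full. We use it to identify the two versions of each of $\cA$, $\cE_0$, $\cR_x$ and $\Vect(Q)$.

\begin{proposition}\label{prop:amalgam}
The category of $C_{r-1}$-bimodules in $\Rep(G_r)$ is the amalgam of $\cA$ and $\Vect(Q)$ over $\Vect(Q_0)$.
\end{proposition}
\begin{proof}
Apply Theorem \ref{thm:trichotomy} to the identity functor. Case (b) does not even hold over $G_{r+1}$. In case (c), let $\sigma\in\cR_x$ and $\tau\in\cR_y$ be irreducible, with $x\neq y$. A $G_r$-isomorphism $\sigma\tau\to\tau\sigma$ is also an isomorphism of irreducibles over $G_{r+1}$, so it is a multiple of the flip. Lemma \ref{lem:flip} then gives $G_r=G_{r+1}$, contrary to Lemma \ref{lem:Gr}. So there is no relation. Every irreducible of $\cA$ outside $\Vect(Q_0)$ is contained in $Xq$ for a letter $X$ and some $q\in Q_0$. Together with Lemma \ref{lem:generate}, this proves the assertion.
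\end{proof}

\begin{proposition}\label{prop:extend}
Let $\Phi:\Rep(G_r)\to\cC$ be a functor.
\begin{enumerate}
\item Let $\Psi$ be a functor from $\cE$ to the $\Phi(C_{r-1})$-bimodules which coincides with $\Phi$ on $\cE_0$ and on $\Vect(Q)$. Then $\Phi$ has an extension to $\Rep(G_{r+1})$ which induces $\Psi$.
\item If $\Phi$ is locally full and satisfies Theorem \ref{thm:trichotomy}(c), then it extends to $\Rep(G_{r+1})$, and every extension is locally full.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Denote by $\cA^+$ and $\iota^+$ the analogues of $\cA$ and $\iota$ for $r+1$, and put $\lambda=\iota\iota^+$. Then $\cE$ is spanned by the summands of the $\lambda g\bar\lambda$ with $g\in P_{r+1}$. Hence, passing to bimodules over the Q-system $\iota\bi=C_r$ of $\cE_0$ turns $\cE$, $\cA$ and $\cE_0$ into $\cA^+$, $\Vect(P)$ and $\Vect(P_0)$. So $\Psi$ and $\Phi$ induce functors on $\cA^+$ and $\Vect(P)$ which coincide on $\Vect(P_0)$. By Proposition \ref{prop:amalgam} for $r+1$ and Lemma \ref{lem:amalgam}, they extend to all $C_r$-bimodules in $\Rep(G_{r+1})$.

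Passing back to $C_{r-1}$-bimodules, we get a functor which is $\Psi$ on $\cE$ and $\Phi$ on $\cA$. By Proposition \ref{prop:amalgam} for $r$ and the uniqueness in Lemma \ref{lem:amalgam}, it extends the functor induced by $\Phi$. It remains to pass to bimodules over $\bar\kappa\kappa$, with $\kappa$ as in Lemma \ref{lem:generate}.

(ii) By Lemma \ref{lem:product}, the restrictions of $\Phi$ to the $\cR_x$ extend to a fully faithful functor $\Psi_0$ on $\Rep(N^+)$. To extend $\Psi_0$ and $\Phi|_{\Vect(Q)}$ to the crossed product $\cE$, we need monoidal isomorphisms
\begin{equation}\label{eq:equivariant}
 \Phi(q)\,\Psi_0(\sigma)\,\Phi(q)^{-1}\longrightarrow\Psi_0(q\sigma q^{-1}),\qquad\sigma\in\Rep(N^+),
\end{equation}
which are multiplicative in $q\in Q$. On each $\cR_x$ they are provided by $\Phi$. By the uniqueness statement of Lemma \ref{lem:product}, they extend to $\Rep(N^+)$, they remain multiplicative, and the resulting functor $\Psi$ is identified with $\Phi$ on $\cE_0$. So (i) applies.

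Any extension of $\Phi$ is full on $\Rep(N^+)$ by Lemma \ref{lem:product}. It is then full on $\cE$, since an irreducible $\sigma q$ with $\sigma\neq1$ stays irreducible of dimension greater than one. For $g\in P_{r+1}$ we have $\langle\lambda g\bar\lambda,1\rangle=\sum_{h\in N^+}\langle g,h\rangle$. The extension preserves the left-hand side and cannot decrease any term on the right. So it preserves $\langle g,1\rangle$ for all $g$, including $g=1$. This is local fullness.
\end{proof}

\section{Classification results}

In this section $\Sigma\subset G\subset G_2$, and $\Phi_2:\Rep(G_2)\to\Rep(G)$ is the restriction functor. In Sections \ref{sec:induction} and \ref{sec:diagonal} we assume that the $p_{ij}$ are \emph{not} all central in $\Pol(G)$.

\subsection{The induction}\label{sec:induction}

\begin{lemma}\label{lem:two}
The functor $\Phi_2$ is locally full. Either $G=G_2$, or $G\subset G_3$ and the restriction functor $\Phi_3:\Rep(G_3)\to\Rep(G)$ is locally full.
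\end{lemma}
\begin{proof}
The subgroup $\Sigma\subset G$ acts on colourings by permuting the colours. It is simply transitive on $\Omega_2$, and $\Omega_1=\Sigma/A_{n-1}$. So $C_2$ is connected over $G$, and restriction to $\Sigma$ identifies each of $\cR_o$ and $\cR_{o'}$ with the category $\Rep(A_{n-1})$ of $\Sigma$-equivariant vector bundles over $\Omega_1$.

Suppose that $\cR_o=\cR_{o'}$ over $G$. Then every $\Sigma$-equivariant bundle map $M_o\to M_{o'}$ is a $G$-intertwiner, and in particular so is the identity. Comparing coefficients, we get $p_{ij}p_{kl}=u_{ij}p_{kl}u_{ij}$ for $i\neq k$ and $j\neq l$. Multiplication by $u_{ij}$ from the right gives $p_{kl}u_{ij}=u_{ij}p_{kl}$, and this holds trivially for the remaining indices. So the $p_{kl}$ are central, contrary to our assumption. Hence $\cR_o\neq\cR_{o'}$.

An element of $P_1$ or $P_2$ which is isomorphic to $1$ acts trivially on colourings. If it is not the identity, it lies in $P_1$ and exchanges $o$ and $o'$, which would give $\cR_o=\cR_{o'}$. So $\Phi_2$ is locally full.

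In case (a) of Theorem \ref{thm:trichotomy} we have $G=G_2$. In case (c), Lemma \ref{lem:product} provides $G$-intertwiners $\sigma\tau\to\tau\sigma$, for $\sigma\in\cR_o$ and $\tau\in\cR_{o'}$, which are natural and multiplicative in both variables. Restricted to $\Sigma$, they form a braiding on $\Rep(A_{n-1})$. Its R-matrix defines a Hopf algebra map $C(A_{n-1})\to\CC A_{n-1}$ commuting with conjugation. The image is the group algebra of an abelian normal subgroup, so it is trivial. Thus the braiding is the flip, and $G\subset G_3$ by Lemma \ref{lem:flip}. The functor $\Phi_3$ is locally full by Proposition \ref{prop:extend}(ii).
\end{proof}

\begin{lemma}\label{lem:notb}
Case (b) of Theorem \ref{thm:trichotomy} holds neither for the functor $\Phi_3$ of Lemma \ref{lem:two}, nor for any locally full functor with $r\geq4$.
\end{lemma}
\begin{proof}
Suppose that $\cR_x=\cR_y$ with $x\neq y$. By local fullness, $x$ and $y$ are in different blocks. If $r\geq4$, some $q\in Q$ fixes $y$ and moves $x$ to another leaf with the same neighbour. Then $\cR_{qx}=\cR_y=\cR_x$, although $x$ and $qx$ are in the same block. This is impossible.

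Let $r=3$. Then $Q=\Sigma$ is $2$-transitive on the leaves of $Y$, so all $\cR_x$ coincide. By conjugation, $Q$ permutes the isomorphism classes of irreducibles of this category. The even elements fixing $x$ act trivially, hence so does their normal closure $A_n$. By Theorem \ref{thm:GK}, the algebras $M_x$ and $qM_xq^{-1}=M_{qx}$ are isomorphic for all $q\in A_n$. The algebra $M_x$ has no non-trivial automorphism, as $A_{n-1}$ has trivial centraliser in $S_{n-1}$. So there is a unique algebra isomorphism $M_x\to M_y$ for any two leaves $x,y$.

Over a colouring which gives the colours $i$ and $j$ to the edges at $x$ and $y$, this isomorphism is a bijection $\beta_{ij}:[n]\setminus\{i\}\to[n]\setminus\{j\}$. By uniqueness, the isomorphisms are compatible with conjugation by $Q$ and with composition. So $\beta_{ij}$ depends only on $i$ and $j$, and $\beta_{jk}\beta_{ij}=\beta_{ik}$. Since $\Sigma\subset G$, the bijection $\beta_{ij}$ commutes with the even permutations fixing $i$ and $j$. Therefore it sends $j$ to $i$ and fixes all other colours. For distinct $i,j,k$ we get $\beta_{jk}\beta_{ij}(j)=i$ but $\beta_{ik}(j)=j$, a contradiction.
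\end{proof}

Theorem \ref{thm:trichotomy}, Proposition \ref{prop:extend}(ii) and the last two lemmas yield a sequence of locally full functors
\begin{equation}\label{eq:sequence}
 \Phi_r:\Rep(G_r)\to\Rep(G),\qquad r=2,3,\dotsc,
\end{equation}
each extending the previous one. Either it ends with a full functor, or it is infinite. We may assume that the $\Phi_r$ are strictly monoidal and fix the objects $u^{\ot k}$, and that $\Phi_{r+1}$ agrees with $\Phi_r$ on the $G_r$-intertwiners between these objects.

\subsection{The diagonal subgroup and the limit case}\label{sec:diagonal}

For $2k\leq r$, put $D_k=\Phi_r(C_{2k})$. This is a finite-dimensional C$^*$-algebra, possibly non-commutative, with commuting actions of $G$ and $P_{2k}$. It contains $D_1=C(\Sigma)$. In particular, it contains the algebra $\CC^n$ of functions of the colour of $\{o,o'\}$, over which $u$ is an invertible bimodule. The algebra of colourings of the ball of radius $k$ around $o'$ is $C_{2k}'=u\ot_{\CC^n}C_{2k}\ot_{\CC^n}u$, so that
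\[
 D_k':=\Phi_r(C'_{2k})=u\ot_{\CC^n}D_k\ot_{\CC^n}u .
\]
This is the algebra $D_k$ with a different action of $G$.

\begin{lemma}\label{lem:centre}
The subalgebra $D_1$ is central in $D_k$.
\end{lemma}
\begin{proof}
The group $P_{2k}$ acts simply transitively on $\Omega_{2k}$. This gives a functor $\Rep(P_{2k})\to\Rep(G_r)$ sending $C(P_{2k})$ to $C_{2k}$. By Theorem \ref{thm:HI}, the centre of $D_k$ is $C(P_{2k}/S)$ with $S$ solvable. Now $D_1$ is the fixed point algebra of the kernel of $P_{2k}\to\Sigma$. So its intersection with the centre of $D_k$ is $C(\Sigma/\bar S)$, where $\bar S$ is the image of $S$. This subalgebra of $C(\Sigma)$ is invariant under $P_{2k}$ and under $\Sigma\subset G$, that is, under translations on both sides. Hence $\bar S$ is a solvable normal subgroup of $\Sigma$, and so it is trivial.
\end{proof}

\begin{proposition}\label{prop:diag}
If the sequence \eqref{eq:sequence} ends with a full functor, then $\diag(G)=W$.
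\end{proposition}
\begin{proof}
We show by induction that the image of each $\Phi_r$ consists of $\wh W$-intertwiners, that is, of maps preserving the natural $W$-grading of the spaces $(\CC^n)^{\ot l}$. For a full functor this means that $\wh W\subset G$. The case $r=2$ is clear.

Assume the claim for $r$. Then $\Phi_r$ assigns a $W$-graded space to every representation of $G_r$. Let $2k\in\{r-1,r\}$. The degrees which occur in the image of $\Rep(P_{2k})$ form a finite subgroup of $W$. They have even length, since closed walks in $T$ do. The words of even length form a free group, so $D_k$ is trivially graded. By Lemma \ref{lem:centre}, $D'_k$ is spanned by the vectors $e_i\ot d\ot e_i$, where $d\in D_k$ and $e_i$ is a standard basis vector. So it is trivially graded too.

Up to an automorphism fixing $o$, the union of $Y$ with the edges at a leaf $x$ lies in the union of the balls of radius $k$ around $o$ and $o'$. Hence every object of $\cR_x$ is, as a representation of $G_r$, contained in a multiple of $C_{2k}\ot C'_{2k}$. Its image under $\Phi_r$ is therefore trivially graded. By Lemma \ref{lem:flip}, the intertwiners of $G_{r+1}$ are generated by those of $G_r$ and by the flips. The image of a flip under $\Phi_{r+1}$ is a map between trivially graded spaces, so it preserves the grading.
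\end{proof}

\begin{proposition}\label{prop:infinite}
If the sequence \eqref{eq:sequence} is infinite, then $G=G_\infty$.
\end{proposition}
\begin{proof}
We first show, by induction on $j$, that $D_j$ is central in $D_k$ for all $k\geq j$. The case $j=1$ is Lemma \ref{lem:centre}. If the claim holds for $j$, then $D'_j$ is central in $D'_{k+1}$. For $k>j$ we have $D_j'\subset D_k\subset D'_{k+1}$, so $D'_j$ and its translates under $P_{2k}$ are central in $D_k$. These translates generate $D_{j+1}$, because the corresponding multiplication morphism onto $C_{2j+2}$ is surjective. This proves the claim.

So $D_k$ is commutative, and $P_{2k}$ acts simply transitively on its spectrum. The magic unitary describing the action of $G$ commutes with this action. Hence all its columns consist of the same orthogonal projections $v$. Let $\cB$ be the commutative subalgebra of $\Pol(G)$ spanned by these projections, for all $k$. It contains the $p_{ij}$. Given $v$ and $j$, we have $v\leq p_{ij}$ for some $i$, and $b_jvb_j=u_{ij}vu_{ij}$ is a coefficient of $D'_k\subset D_{k+1}$. So the $b_j$ normalise $\cB$, and $\cB$ contains all $p_i(e)$. By Lemma \ref{lem:Gr}(i), $G\subset G_\infty$.

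We can now construct the sequence \eqref{eq:sequence} again, taking every $\Phi_r$ to be the restriction functor. None of these is full, so all of them are locally full. Thus $G$ acts transitively on every $\Omega_r$, and no finite product of projections $p_{\phi(e)}(e)$ vanishes in $\Pol(G)$, for any colouring $\phi$.

Let $\Omega$ be the compact space of all colourings, and let $\cB_\infty$ be its algebra of locally constant functions. We have surjections $\cB_\infty\rtimes W\to\Pol(G_\infty)\to\Pol(G)$, where the crossed product is algebraic, and their composition is injective on $\cB_\infty$. For $1\neq z\in W$, the set of colourings fixed by $z$ is nowhere dense, since a colouring can be changed behind a distant vertex only. Suppose that a non-zero finite sum $\sum f_zb_z$ is in the kernel. We may assume that $f_1\neq0$. There is a non-zero projection $E\in\cB_\infty$ on which $f_1$ is a non-zero constant, and such that $Eb_zE=0$ for all $z\neq1$ in the sum. Compressing by $E$ shows that $E$ is in the kernel, which is a contradiction. Hence $G=G_\infty$.
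\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $n\geq6$ and $\Sigma\subset G\subset G_2$. Then exactly one of the following holds.
\begin{enumerate}
\item $G=\wh\Gamma\rtimes\Sigma$ with $\Gamma=\diag(G)$.
\item $G=G_\infty$.
\item For a unique finite $r\geq2$, there is a unitary monoidal equivalence $\Rep(G_r)\to\Rep(G)$ sending $u$ to $u$.
\end{enumerate}
In cases (ii) and (iii) we have $\diag(G)=W$.
\end{theorem}
\begin{proof}
If the $p_{ij}$ are central, then (i) holds by Lemma \ref{lem:central}. Otherwise consider the sequence \eqref{eq:sequence}. If it is infinite, then $G=G_\infty$ by Proposition \ref{prop:infinite}, and $G$ contains $\wh W$. If it ends with a full functor, this functor is an equivalence, since $u$ generates $\Rep(G)$. In this case $\diag(G)=W$ by Proposition \ref{prop:diag}.

An equivalence as in (iii) preserves the numbers $\langle1,u^{\ot k}\rangle$, whereas passing to a proper quantum subgroup increases one of them. So Lemma \ref{lem:Gr}(ii) shows that the three cases exclude each other and that $r$ is unique.
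\end{proof}

\begin{corollary}\label{cor:lattice}
The maps $G\mapsto\diag(G)$ and $\Gamma\mapsto\wh\Gamma\rtimes\Sigma$ are mutually inverse order isomorphisms between the quantum groups $\Sigma\subset G\subset G_2$ which do not contain $\wh W$ and the proper $\Sigma$-invariant quotients of $W$.
\end{corollary}
\begin{proof}
Both maps preserve the order, and $\diag(\wh\Gamma\rtimes\Sigma)=\Gamma$. If $\diag(G)\neq W$, then $G$ is in case (i) of Theorem \ref{thm:main}.
\end{proof}

\section{The role of the determinant and of twists}

If the determinant is not central, it can be used to build new representations out of $u$. Imposing relations on these produces a second copy of the correspondence of Raum and Weber.

\begin{proposition}\label{prop:det}
Let $\Gamma$ be the quotient of $W$ by an $S_n$-invariant normal subgroup consisting of words of even length. There is a quantum group $\wh\Gamma\rtimes S_n\subsetneq G^\Gamma\subset\ZZ_2\wr_*S_n$ with $\diag(G^\Gamma)=\Gamma$ whose determinant is not central.
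\end{proposition}
\begin{proof}
In $\Pol(\ZZ_2\wr_*S_n)$ put $b_j'=b_jsb_jsb_j$ and $u'_{ij}=p_{ij}b_j'=u_{ij}su_{ij}su_{ij}$. The element $b'_j$ is a self-adjoint unitary commuting with the $j$-th column of $p$. Since $s$ is group-like and $u_{ik}su_{il}=0$ for $k\neq l$, the matrix $u'$ is a representation. So $u\mapsto u'$ defines a Hopf $*$-algebra endomorphism. The image of the ideal defining $\wh\Gamma\rtimes S_n$ generates a Hopf $*$-ideal, and we let $G^\Gamma$ be the corresponding quantum group. Its relations say that the $b'_j$ commute with all $p_{kl}$ and satisfy the relations of $\Gamma$.

If we make $s$ central, then $b'_j=b_j$ and we obtain $\wh\Gamma\rtimes S_n$. As $s=1$ on the diagonal subgroup, it follows that $\diag(G^\Gamma)=\Gamma$.

Let the $p_{ij}$ act on $\ell^2(S_n)$ by multiplication with the indicator functions of the sets $\{\pi\mid\pi(j)=i\}$. For each $j$ choose a transposition $t_j$ fixing $j$. On the plane spanned by $\delta_\pi$ and $\delta_{\pi t_j}$, the $j$-th column of $p$ is scalar and $s$ is a reflection. Let $b_j$ act on each of these planes as a reflection for which $b_js$ has order three. Then $b'_j=s$ for all $j$. Since the relations of $\Gamma$ have even length, this is a representation of $\Pol(G^\Gamma)$. In it, $b_js\neq sb_j$.
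\end{proof}

In Lemma \ref{lem:two}, the symmetry under $\Sigma$ forced the commutation of $\cR_o$ and $\cR_{o'}$ to be the flip. For large $r$ this fails, because the colours along a path break the symmetry.

\begin{proposition}\label{prop:twist}
There is a quantum group $\Sigma\subset G\subset G_{10}$ with $G\neq G_{11}$ and a unitary monoidal equivalence $\Rep(G_{11})\to\Rep(G)$ sending $u$ to $u$.
\end{proposition}
\begin{proof}
Let $r=10$ and let $\Phi:\Rep(G_{10})\to\Rep(\Sigma)$ be the restriction. The leaves of $Y=B_9$ form two blocks $I$ and $J$. Fix $\phi\in\Omega_9$ and a leaf $x$. Let $i_1,\dotsc,i_5$ be the colours of the path that starts with the central edge and ends at $x$. Put $t_x=(i_1\,i_2)(i_3\,i_4)$ if these five colours are distinct, and $t_x=1$ otherwise. This even permutation fixes $i_5$, so it acts on the ways of colouring the remaining edges at $x$. It therefore acts on the fibres over $\phi$ of the objects of $\cR_x$, naturally and compatibly with tensor products. Put $t=\prod_{x\in I}t_x$ and $t'=\prod_{x\in J}t_x$.

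For $\sigma\in\Rep(\prod_{x\in I}F_x)$ and $\tau\in\Rep(\prod_{x\in J}F_x)$, define $c:\sigma\tau\to\tau\sigma$ on each fibre as the flip, multiplied by $-1$ on the subspace where $t=t'=-1$. These unitaries are natural and multiplicative in both variables. They are defined in terms of colours only, and symmetrically in the two blocks. So they commute with $\Sigma$ and are invariant under conjugation by $Q$. They thus define a functor $\Psi_0$ on $\Rep(N^+)$ for which the isomorphisms \eqref{eq:equivariant} given by $\Phi$ are monoidal. We obtain a functor $\Psi$ on $\cE$ as in Proposition \ref{prop:extend}(i), and hence an extension $\Rep(G_{11})\to\Rep(\Sigma)$ of $\Phi$.

By Tannaka-Krein duality, the images of the intertwiner spaces under this extension are the intertwiner spaces of a quantum group $\Sigma\subset G\subset G_{10}$. By construction, $\Rep(G_{11})\to\Rep(G)$ is an equivalence. For non-trivial irreducibles $\sigma\in\cR_x$ and $\tau\in\cR_y$ with $x\in I$ and $y\in J$, the $G$-intertwiner $c$ is not a multiple of the flip. So it is not a $G_{11}$-intertwiner, and $G\neq G_{11}$.
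\end{proof}

\end{document}
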